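\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\let\leq\leqslant
\let\geq\geqslant
\let\emptyset\varnothing
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Step}[2]{\par\medskip\noindent\textbf{Step~#1.\,\,#2.}\par\nopagebreak\noindent}
\newcommand{\Case}[2]{\par\smallskip\noindent\textbf{Case~#1.\,\,#2.}\par\nopagebreak\noindent}

\title[Optimal Clustered 2-Paintability]{Optimal Clustered 2-Paintability of Triangle-Free Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A coloring of a graph has clustering $c$ if each monochromatic component has at most $c$ vertices.
Esperet and Joret asked whether triangle-free planar graphs of maximum degree $\Delta$ can be 2-colored with clustering bounded in terms of $\Delta$.
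Dvo\v{r}\'ak and Norin proved that they can, with a bound that is a large power of $\Delta$.
We show that the correct order is $\Theta(\Delta)$.
More generally, triangle-free graphs of Euler genus $g$ can be colored with clustering $O((g+1)\Delta)$ from any lists of size two, even if the lists are revealed on-line.
For list coloring this is optimal in both $g$ and $\Delta$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and, unless we say otherwise, simple.
When the graph is clear from the context, $e(S)$ is the number of edges with both ends in a vertex set $S$.
A set $Z$ of vertices is \emph{dominated} by a set $D$ if each vertex of $Z$ belongs to $D$ or has a neighbor in $D$.
We do not require that $D \subseteq Z$.
For surfaces and Euler genus we follow~\cite{MT}.

Colorings need not be proper.
A \emph{cluster} is a component of the subgraph induced by a color class, and a coloring has \emph{clustering $c$} if no cluster has more than $c$ vertices.
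Planar graphs cannot be 3-colored with bounded clustering, and Kleinberg, Motwani, Raghavan and Venkatasubramanian~\cite{KMRV} asked whether this changes when the maximum degree $\Delta$ is bounded.
Esperet and Joret~\cite{EJ} showed that it does.
Dujmovi\'c, Esperet, Morin, Walczak and Wood~\cite{DEMWW} later reduced the clustering to $O(\Delta^2)$.

Esperet and Joret also asked whether two colors are enough for triangle-free graphs.
Dvo\v{r}\'ak and Norin~\cite{DN} answered this question for every surface, and even for colorings in which each vertex takes a color from its own list of size two.
They proved that all distances in $G$ between vertices of one cluster can be bounded by a number $\ell$ that depends only on the surface.
The resulting bound on the clustering is about $\Delta^{\ell}$.
Their $\ell$ is large already for the plane, and it at least doubles with each unit of Euler genus.
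This left open how fast the optimal clustering grows with $\Delta$.

We settle this problem, and we do so in the on-line setting of Schauz~\cite{Schauz} and Zhu~\cite{Zhu}.
The \emph{$2$-painting game} on $G$ starts with two tokens on every vertex.
A round begins with Lister marking a non-empty set of uncolored vertices, each of which loses a token.
Painter then gives a new color to some of the marked vertices and \emph{refuses} the others.
He must color a vertex when it loses its last token, so he may refuse each vertex only once.
The graph is \emph{$2$-paintable with clustering $c$} if Painter can ensure that the final coloring has clustering $c$.
Such a graph can be colored with clustering $c$ from any lists of size two.
Indeed, Lister may go through the colors one by one, and mark the uncolored vertices whose lists contain the current color.

Section~\ref{sec:painter} contains a strategy for Painter, which gives our main result.

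\begin{theorem}\label{thm:positive}
Let $G$ be a triangle-free graph of Euler genus at most $g$.
Painter can play the $2$-painting game on $G$ so that every cluster is dominated by at most $10^8(g+1)$ vertices.
In particular, if $G$ has maximum degree $\Delta$, then $G$ is $2$-paintable with clustering $10^8(g+1)(\Delta+1)$.
\end{theorem}

We have not tried to optimize the constant.
Two vertices of a connected set dominated by $k$ vertices are at distance less than $3k$, so Theorem~\ref{thm:positive} also reduces the number $\ell$ above to $O(g+1)$.
The dominating vertices cannot always be chosen in the cluster itself, because the diameter measured inside a cluster cannot be bounded~\cite{DN}.

Section~\ref{sec:lister} contains the matching lower bounds.

\begin{theorem}\label{thm:negative}
\leavevmode
\begin{itemize}
\item[(a)] For every $\Delta \geq 4$ there is a triangle-free planar graph of maximum degree at most $\Delta$ in which every $2$-coloring has a cluster with more than $\Delta/4$ vertices.
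\item[(b)] There are constants $\kappa>0$ and $\Delta_0$ with the following property.
For all $g \geq 0$ and $\Delta \geq \Delta_0$, some triangle-free graph of Euler genus at most $g$ and maximum degree at most $\Delta$ has lists of size two such that every coloring from these lists has a cluster with at least $\kappa(g+1)\Delta$ vertices.
\end{itemize}
\end{theorem}

Thus, on the plane and on every fixed surface, the optimal clustering is $\Theta(\Delta)$ for ordinary, list and on-line coloring.
For list and on-line coloring the dependence on $g$ is optimal as well.
We do not know whether the same is true for ordinary 2-coloring.

\section{Painter's strategy}\label{sec:painter}

Our proof of Theorem~\ref{thm:positive} uses the decomposition of Dvo\v{r}\'ak and Norin~\cite{DN}.
Solitary cycles, stacks and the two kinds of sparsifiers below are adapted from their paper.
In their argument each stage may increase the distances within a cluster by a constant, and so may multiply its size by a power of $\Delta$.
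The main work here is to control where the clusters grow, so that only one factor $\Delta$ is lost in total.

The induction needs a game with a precolored cycle.
We say that $(G,Q)$ is an \emph{instance of genus $g$} if $G$ is a triangle-free graph and one of the following holds:
\begin{itemize}
\item $g \geq 1$, the graph $G$ is embedded in a closed surface of Euler genus $g$, and $Q=\emptyset$;
\item $g=0$, the graph $G$ is embedded in the plane, its outer face is bounded by a 4-cycle with vertex set $Q$, and each vertex outside $Q$ has at most one neighbor in $Q$.
\end{itemize}
The graph need not be connected, and its faces need not be discs.
In each round of the \emph{$(G,Q)$-game}, Lister first gives the color of the round to any set of uncolored vertices of $Q$.
He then marks a set, possibly empty, of uncolored vertices outside $Q$, and Painter colors or refuses each of them.
A strategy for Painter is \emph{good} if in every play:
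\begin{itemize}
\item[(G1)] no vertex is refused twice;
\item[(G2)] no vertex outside $Q$ is colored in the same round as a neighbor in $Q$;
\item[(G3)] every cluster disjoint from $Q$ is dominated by at most $10^8(g+1)$ vertices of $G$.
\end{itemize}

\begin{lemma}\label{lem:main}
Painter has a good strategy for every instance.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
If $G$ is not planar, embed it in a surface of Euler genus at most $g$ and apply Lemma~\ref{lem:main} with $Q=\emptyset$.
If $G$ is planar, draw a new 4-cycle around it, with no edges to $G$, and let $Q$ be the vertex set of this cycle.
Apply Lemma~\ref{lem:main} to the plays in which $Q$ is never colored.
The vertices of $Q$ dominate nothing in $G$, so they can be dropped from the dominating sets.
Finally, one vertex dominates at most $\Delta+1$ vertices.
\end{proof}

The proof of Lemma~\ref{lem:main} relies on three tools.

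The first is the composition of strategies used by Gutowski, Han, Krawczyk and Zhu~\cite{GHKZ}.
The graph is divided into parts, and in every round Painter deals with the parts in a fixed order.
A vertex $v$ can then \emph{give away a token} to a vertex $u$ of an earlier part.
This means that in the round in which $u$ is colored, $v$ is refused if it is marked, and the strategy for the part of $v$ treats it as unmarked.
This costs $v$ at most one refusal.

The second tool is a strategy for sparse graphs.
It is a weighted form of the extremal arguments of Lov\'asz~\cite{Lovasz} and Favaron~\cite{Favaron}, with weights chosen as in Zermelo's model of tournaments~\cite{Zermelo}.
For off-line results that derive small clusters from density alone, see Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite{GKKLP}.
It will be important that the function $x$ below may vanish on some vertices.

\begin{lemma}\label{lem:weights}
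Let $F$ be a graph in which each vertex $v$ has $\tau(v) \geq 1$ tokens.
Let $x \colon V(F) \to [0,\infty)$ and $\beta \geq 0$ satisfy
\[
e(S) \leq \sum_{v \in S} \bigl(\tau(v)-x(v)\bigr) + \beta \qquad \text{for every } S \subseteq V(F).
\]
Then Painter can play so that each vertex $v$ is refused fewer than $\tau(v)$ times, and every cluster $Z$ satisfies $\sum_{v \in Z} x(v)/\tau(v) \leq \beta+2$.
\end{lemma}

\begin{proof}
We may assume that $F$ has $n \geq 1$ vertices.
For a function $h$ on vertices, write $h(S)=\sum_{v \in S}h(v)$.
Choose a non-negative function $y$ of minimum total value such that $e(S) \leq (\tau-x+y)(S)$ for all $S$.
Since $e$ is supermodular, the sets for which equality holds are closed under union.
By minimality, the largest such set $T$ contains every vertex with $y(v)>0$.
Hence $y(V(F)) = e(T)-(\tau-x)(T) \leq \beta$.
Put $c=\tau-x+y+1/n$, so that $c(S)-e(S) \geq |S|/n$ for all $S$.

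For $p \in [0,\infty)^{V(F)}$ define
\[
\Phi(p)=\sum_{v} c(v)p_v + \sum_{uv \in E(F)} \log\bigl(\exp(-p_u)+\exp(-p_v)\bigr).
\]
With $S_t=\set{v : p_v>t}$ we have
\[
\Phi(p) \geq \sum_v c(v)p_v - \sum_{uv \in E(F)} \min(p_u,p_v) = \int_0^\infty \bigl(c(S_t)-e(S_t)\bigr)\,dt \geq \frac1n \sum_v p_v .
\]
So $\Phi$ attains its minimum at some point $p$, and all its partial derivatives at $p$ are non-negative.
Put
\[
a_v=\exp(-p_v), \qquad w(uv)=\frac{1}{a_u+a_v}, \qquad \theta(v)=\frac{c(v)}{\tau(v)a_v},
\]
and let $w(v,X)$ be the total weight of the edges from $v$ to $X$.
The condition on the derivatives says that $w(v,V(F)) \leq \tau(v)\theta(v)$ for every $v$.

When Lister marks $M$, Painter colors a set $X \subseteq M$ that maximizes $\theta(X)$ minus the total weight of the edges of $F[X]$.
Among such sets he takes a largest one.
Then $w(v,X) \leq \theta(v)$ for $v \in X$, and $w(v,X)>\theta(v)$ for $v \in M \setminus X$.
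The sets colored in different rounds are disjoint, so $v$ is refused fewer than $\tau(v)$ times.
For a cluster $Z$ we get
\[
|Z|-1 \leq e(Z) = \sum_{v \in Z} a_v\, w(v,Z) \leq \sum_{v \in Z} \frac{c(v)}{\tau(v)} \leq |Z| - \sum_{v \in Z}\frac{x(v)}{\tau(v)} + \beta+1. \qedhere
\]
\end{proof}

The third tool handles nested 4-cycles.
Fix an instance $(G,Q)$.
A \emph{cell} is a 4-cycle that bounds a closed disc and whose vertex set is not $Q$.
We work in the plane or in a surface other than the sphere, so this disc is unique.
Its interior is the \emph{inside} of the cell.
A cell is \emph{solitary} if no vertex inside it has two neighbors on it.

Let $C=abcd$ be a cell that is not solitary.
As $G$ is triangle-free, two neighbors on $C$ of a vertex inside $C$ are opposite.
By planarity, only one of the two opposite pairs has common neighbors inside $C$.
We call this pair, say $\set{a,c}$, the \emph{axis} of $C$.
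Let $m_1,\ldots,m_r$ be all common neighbors of $a$ and $c$ inside $C$, in their order from $m_0=b$ to $m_{r+1}=d$.
These $r$ vertices are the \emph{middles} of $C$, and $a$ and $c$ are their \emph{parents}.
The cells $C_i=a\,m_i\,c\,m_{i+1}$, for $0 \leq i \leq r$, are the \emph{children} of $C$.
The children $C_0$ and $C_r$ are \emph{extreme}, and the others are \emph{inner}.
Each $C_i$ is either solitary or has axis $\set{m_i,m_{i+1}}$.

We keep dividing the children until all cells are solitary.
The \emph{stack} of $C$ consists of the middles of $C$ and of all its descendants.
Every other vertex inside $C$ is inside a solitary descendant.
Order the vertices so that $V(C)$ comes first and the middles of a cell precede those of its descendants.
Then the only earlier neighbors of a stack vertex are its two parents.

Painter deals with the stack in this order.
In each non-solitary cell, one vertex of the axis is selected as the \emph{absorber}.
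Every middle gives away a token to the other vertex of the axis, and in all other rounds it is colored as soon as it is marked.
So a stack vertex is refused at most once, and it is never colored together with both parents.
If it is colored in the same round as the absorber, then it \emph{joins} the absorber.
Otherwise it is \emph{fresh}.
Starting from a colored vertex $z$ of the stack, pass repeatedly to the vertex that the current one joins, until a fresh vertex or a vertex of $C$ is reached.
This last vertex is the \emph{$C$-root} of $z$.

The absorbers of the non-solitary descendants of $C$ are selected as follows.
\begin{itemize}
\item The absorber of an inner child is selected in the first round in which a vertex of its axis is colored.
It is not needed before then.
If both vertices are colored in that round, we take either one.
If only one is colored, we take it when it is fresh, and we take the other one when it is not.
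\item The axis of an extreme child of a cell contains exactly one middle of that cell.
This middle is the \emph{default} absorber of the child.
\end{itemize}
The rule for inner children is always used, but we will sometimes override the default.
A cell is \emph{standard} if no default is overridden among its proper descendants.
Its own absorber may be either vertex of its axis.

\begin{lemma}\label{lem:stack}
Let $C$ be a cell with axis $\set{a,c}$ and absorber $a$, and suppose that all children of $C$ are standard.
\begin{itemize}
\item[(i)] No vertex in the stack of an inner child has its $C$-root on $C$.
\item[(ii)] Suppose that $C$ is standard and that a stack vertex $z$ has its $C$-root on $C$.
Then this root is $a$, the vertex $c$ is not colored in the same round as $a$, and $z$ has a neighbor on $C$ that is not colored in the same round as $a$.
\item[(iii)] The stack vertices with a given fresh $C$-root are dominated by four vertices.
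\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the size of the stack, so the lemma holds for all non-solitary children of $C$.

Suppose that $z$ contradicts (i) for an inner child $C_i$.
The $C_i$-root of $z$ lies on $C_i$.
By (ii) for $C_i$, it is the absorber $m$ of $C_i$, and the other vertex $m'$ of the axis of $C_i$ is not colored in the same round as $m$.
The vertex $m$ is not fresh, so it is colored in the same round as $a$.
If $m'$ was colored earlier, then $m'$ is fresh and was selected as the absorber.
If not, then $m$ is colored first and alone, and again $m'$ is selected.
This contradiction proves (i).

For (ii), first let $z$ be a middle of $C$.
Then $z$ joins $a$, and its neighbor $c$ is not colored in that round.
If $z$ is not a middle of $C$, then by (i) it is in the stack of an extreme child, say $C_0$.
By (ii) for $C_0$, the $C_0$-root of $z$ is the default absorber $m_1$, and $z$ has a neighbor on $C_0$ that is not colored in the same round as $m_1$.
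This neighbor is not $m_1$, so it lies on $C$.
Moreover, $m_1$ joins $a$, so $c$ is not colored in that round.

For (iii), by induction it suffices to consider a root $m_i$ that is a middle of $C$.
All other vertices with this root lie in the stacks of $C_{i-1}$ and $C_i$.
By (ii) for these children, they are dominated by $\set{a,c,m_{i-1},m_{i+1}}$, and so is $m_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We prove the lemma first for $g=0$, by induction on the number of vertices, and then for $g \geq 1$.
The argument is the same in both situations.
A solitary cell together with its inside is an instance of genus $0$.
When $g=0$, it misses a vertex of $Q$ and so is smaller than $G$.
Hence we may assume that Painter has a good strategy for the inside of every solitary cell.

We use Euler's formula in a form that allows arbitrary faces.
If $J$ is a non-empty multigraph embedded in a closed surface of Euler genus $g$, then
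\begin{equation}\label{eq:euler}
|V(J)|-|E(J)|+\sum_f \chi(f)=2-g, \qquad \sum_f |f| = 2|E(J)|.
\end{equation}
Here $|f|$ is the total length of the boundary walks of a face $f$, and $\chi(f)$ is its Euler characteristic.
We have $\chi(f)=1$ if $f$ is a disc, and $\chi(f) \leq 0$ otherwise.
A face has at most $2-\chi(f)$ boundary walks, where an isolated vertex counts as a walk of length $0$.
For $g=0$ we apply \eqref{eq:euler} in the sphere.

\Step{1}{The core}
As long as some cell has a vertex inside, delete all vertices inside that cell.
Let $H$ be the induced subgraph that remains.
It contains $Q$, and the inside of every cell of $H$ is a face of $H$.
We call the cells of $H$ \emph{squares}.
A face created by one deletion is either untouched by a later deletion or contained in the face that the later one creates.
Hence every vertex of $G-V(H)$ lies inside a square.

No square has two opposite vertices in $Q$, since its other two vertices would then lie in $Q$ as well.
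So for every square $C$, the graph $C-Q$ is connected and has diameter at most $2$.

Let $P$ be the set of vertices of $H-Q$ with a neighbor in $Q$.
For a vertex $v$ of $H-Q$, put
\[
\bigl(\tau(v),d(v)\bigr)=
\begin{cases}
(1,\ \deg_H(v)+1) & \text{if } v \in P,\\
(2,\ \deg_H(v)) & \text{if } v \notin P.
\end{cases}
\]
A \emph{sparsifier} is a set of one of the following two kinds:
\begin{itemize}
\item a single vertex $v$ of $H-Q$ with $d(v) \leq 3$;
\item the vertex set of a square disjoint from $Q$, such that $d(v) \leq 4$ for its vertices and for all their neighbors in $H-Q$.
\end{itemize}
Two sparsifiers are \emph{independent} if they are disjoint, no edge joins them, and no square meets both.
Fix a maximal family $\mathcal R$ of pairwise independent sparsifiers.
A vertex that forms a one-element member of $\mathcal R$ is \emph{light}.
Let $F$ be obtained from $H-Q$ by deleting all members of $\mathcal R$.

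A vertex is \emph{thin} if it belongs to $V(F) \cap P$ and has degree $3$ in $H$, and hence degree $2$ in $H-Q$.
A vertex of $F$ is \emph{inert} if all vertices at distance at most $2$ from it in $H-Q$, including itself, are thin.
Let $I$ be the set of inert vertices.
Inert vertices may form long monochromatic paths, but they are dominated by $Q$.

\Step{2}{The graph $F$ is sparse}
Let $S$ be a non-empty subset of $V(F)$, and put $\sigma=\sum_{v \in S}\tau(v)-e(S)$.
We show that
\begin{equation}\label{eq:sparse}
|S \setminus I| \leq 30000(\sigma+3g).
\end{equation}
Let $J=H[S \cup Q]$.
This graph has $e(S)+|S \cap P|+|Q|$ edges, and so $2|V(J)|-|E(J)|=\sigma+|Q|$.
Let $B$ be the set of vertices of $S$ incident with a face of $J$ that is not the inside of a square.
If $v \in S \setminus B$, then all faces of $H$ at $v$ are insides of squares, and all edges and squares of $H$ that contain $v$ lie in $J$.
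Consequently, $S \setminus B$ contains no sparsifier, as it could be added to $\mathcal R$.

We first claim that
\begin{equation}\label{eq:B}
|B| \leq 10(\sigma+2g).
\end{equation}
If $J$ has no edges or has at most four vertices, then $Q=\emptyset$ and $e(S) \leq |S|$, so $\sigma \geq |S| \geq |B|$.
Otherwise, every face of $J$ has length at least $2$, every disc face has length at least $4$, and every disc face of length $4$ is bounded by a cycle.
A disc face of length $4$ is therefore the inside of a square or the outer face, and it contributes nothing to $B$.
Every other face $f$ is incident with at most $5(|f|-4\chi(f))$ vertices.
For a disc this follows from $|f| \geq 5$.
For any other face, the number of incident vertices is at most $|f|+2-\chi(f) \leq 2|f|-\chi(f)$, and $\chi(f) \leq 0$.
By \eqref{eq:euler},
\[
\sum_f \bigl(|f|-4\chi(f)\bigr) = 2\bigl(2|V(J)|-|E(J)|+2g-4\bigr) \leq 2(\sigma+2g).
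\]
This proves \eqref{eq:B}.
In particular, $\sigma \geq -2g$.

For $v \in S$, define $d_J(v)$ in the same way as $d(v)$, but using the degree in $J$.
Then
\[
\sum_{v \in S}\bigl(d_J(v)-4\bigr) = 2e(S)+2|S \cap P|-4|S| = -2\sigma \leq 4g.
\]
For $v \in S \setminus B$ we have $d_J(v)=d(v) \geq 4$, because $\set{v}$ is not a sparsifier.
So the set $U=\set{v \in S : d_J(v) \geq 5}$ satisfies $\sum_{v \in U}(d_J(v)-4) \leq 4(|B|+g)$.
It follows that
\begin{equation}\label{eq:BU}
|B \cup U| \leq 5(|B|+g) \qquad\text{and}\qquad \sum_{v \in B \cup U} d_J(v) \leq 24(|B|+g).
\end{equation}

Let $v \in S$ be at distance more than $5$ from $B \cup U$ in $H[S]$.
We show that $v$ is inert.
Every vertex $u$ within distance $5$ of $v$ in $H-Q$ lies in $S \setminus B$ and has $d(u)=4$.
So it suffices to prove that every $u$ within distance $2$ of $v$ lies in $P$.
Suppose that $u \notin P$.
Then $u$ has four neighbors $z_1,\ldots,z_4$ in $H$, listed in cyclic order, and none of them is in $Q$.
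The faces at $u$ are bounded by squares $u\,z_i\,q_i\,z_{i+1}$.
If one of these squares avoided $Q$, it would be a sparsifier in $S \setminus B$.
Hence all $q_i$ lie in $Q$, and in particular $g=0$.
Each $z_i$ has at most one neighbor in $Q$, so all $q_i$ are the same vertex $q$.
Among the common neighbors $z_1,z_2,z_3$ of $u$ and $q$, one lies inside the cell through $u$, $q$ and the other two.
This contradicts the construction of $H$.

So every vertex of $S \setminus I$ is within distance $5$ of $B \cup U$ in $H[S]$.
The vertices of $S \setminus (B \cup U)$ have degree at most $4$.
Thus the shortest paths from $B \cup U$ of length at most $5$ that begin with a given edge end in at most $1+3+9+27+81=121$ vertices.
By \eqref{eq:BU} and \eqref{eq:B},
\[
|S \setminus I| \leq (5+121 \cdot 24)(|B|+g) \leq 2909(10\sigma+21g),
\]
which gives \eqref{eq:sparse}.

\Step{3}{Playing on the core}
In each round Painter deals first with $F$, then with the members of $\mathcal R$, then with the stacks of the squares, and finally with the insides of the solitary cells that remain.

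Every vertex of $P$ gives away a token to its neighbor in $Q$.
This leaves $\tau(v)$ tokens on each vertex $v$ of $F$.
By \eqref{eq:sparse}, Lemma~\ref{lem:weights} applies to $F$ with $\beta=3g$, where $x=0$ on $I$ and $x=1/30000$ elsewhere.
Painter follows the resulting strategy.
Then every cluster of $F$ has at most
\[
N=60000(3g+2)
\]
vertices that are not inert.

Now consider a member of $\mathcal R$.
Its neighbors in $H$ lie in $V(F) \cup Q$.
Apart from the token given away, its vertices in $P$ are colored whenever they are marked.
Such a vertex has at most one neighbor in $F$ if it is light, and none otherwise.

A light vertex outside $P$ is refused exactly when at least two of its neighbors in $F$ are colored in the current round.
It has at most three such neighbors, so this happens at most once.

Let $x_1x_2x_3x_4$ be a square in $\mathcal R$, with indices modulo $4$.
A marked vertex $x_i \notin P$ has at most two neighbors in $F$.
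Let $k_i$ be the number of those colored in the current round.
Painter colors $x_i$ if $k_i=0$, and refuses it if $k_i=2$.
If $k_i=1$, he colors $x_i$ exactly when $x_{i-1}$ is not colored in this round.
This rule is circular only if all four vertices are marked and have $k_i=1$, and then he satisfies it by coloring $x_1$ and $x_3$.
The value $k_i=2$ occurs in at most one round, and if it does, then $k_i=1$ never occurs.
A refusal with $k_i=1$ occurs only in the round in which $x_{i-1}$ is colored.
So $x_i$ is refused at most once.
Moreover, no monochromatic path in the square connects two vertices with $k_i=1$, since it would contain the predecessor of one of them.

We conclude that every monochromatic component of a member of $\mathcal R$ is joined to $F$ by at most one monochromatic edge.
Therefore a cluster of $H-Q$ either lies within a member of $\mathcal R$ or contains exactly one cluster of $F$.

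\Step{4}{Selecting the absorbers}
By Lemma~\ref{lem:stack}, the stack of one square adds to the clusters of $H-Q$ only sets with small dominating sets.
However, one cluster may meet many squares, so we must spread these additions evenly.
For this purpose some squares issue \emph{requests}, which are pairs of vertices of $H$.
Every request not contained in $Q$ will get an \emph{owner}, which is one of its vertices outside $Q$.
All choices in this step are made before the game starts.

Let $C=abcd$ be a square that is not solitary in $G$, with axis $\set{a,c}$.
Recall that $a$ and $c$ are not both in $Q$.

\Case{1}{$C$ contains an inert vertex}
The absorber of $C$ is any vertex of the axis outside $Q$, and $C$ is standard.
No request is issued.

\Case{2}{$C$ contains no inert vertex, and its axis contains no light vertex}
The square issues the request $\set{a,c}$.
The absorber of $C$ is the owner of this request, and $C$ is standard.

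\Case{3}{$C$ contains no inert vertex, and a vertex of its axis, say $c$, is light}
By independence, none of $a$, $b$, $d$ is light.
The absorber of $C$ is $a$ if $a \notin Q$, and it is $c$ otherwise.
The square issues the requests $\set{a,b}$ and $\set{a,d}$.
If $b$ owns the first one and the extreme child containing $b$ is not solitary, we override its default and make $b$ its absorber.
We treat $d$ and the second request in the same way.
All children of $C$ are standard.

\smallskip
No absorber lies in $Q$, and no request contains a light or an inert vertex.
At most four requests have no owner, because each edge of the cycle on $Q$ lies on at most one square.

We claim that every set $S \subseteq V(H)$ contains at most $7(|S|+g)$ requests, counted with multiplicity.
A request from Case~3 is an edge of $H$, and each edge lies on at most two squares.
Since $H$ is triangle-free, $e(S) \leq 2|S|+2g$.
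So there are at most $4(|S|+g)$ such requests.

Draw each request from Case~2 that is contained in $S$ as an arc across its square.
We obtain a loopless embedded multigraph on $S$.
Suppose that two arcs with the same ends $a,c$ bound a disc $\Omega$, where for $g=0$ we mean a disc in the plane.
Each arc cuts its square into two triangles, one in $\Omega$ and one outside.
Let $b$ and $b'$ be the third corners of the two outside triangles.
If $b=b'$, then $\Omega$ and these triangles form a sphere, which is impossible in the plane and in a surface with $g \geq 1$.
If $b \neq b'$, then they form a disc bounded by the cell $abcb'$ of $H$.
The third corner of a triangle in $\Omega$ is inside this cell, contrary to the construction of $H$.
Hence, if there are at least two arcs, all disc faces of the multigraph have length at least $3$, except possibly the outer face when $g=0$.
By \eqref{eq:euler}, there are at most $3(|S|+g)$ arcs.
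This proves the claim.

The \emph{load} of a vertex is the number of requests that it owns.
Choose the owners so as to minimize the sum of the squares of the loads.
Direct each request disjoint from $Q$ away from its owner, and let $T$ be the set of vertices reachable from vertices of load at least $8$.
Every vertex of $T$ has load at least $7$, since otherwise reversing a directed path would decrease the sum.
All requests owned by vertices of $T$ are contained in $T \cup Q$, so the total load of $T$ is at most $7(|T|+4+g)$.
Hence the loads exceed $7$ by at most $7(g+4)$ in total, and
\begin{equation}\label{eq:load}
\text{the vertices of any set $Y$ own at most $7(|Y|+g+4)$ requests.}
\end{equation}

\Step{5}{The strategy is good}
Every vertex that is neither in $H$ nor in the stack of a square lies inside a solitary square or inside a solitary descendant of a square.
Inside each of these cells Painter uses a good strategy, with the vertices of the cell in the role of $Q$.
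Condition (G1) has been checked for all other vertices.
Condition (G2) holds in $H$ and in the stacks because of the tokens given away, and it holds inside the solitary cells by (G2) for those instances.

It remains to verify (G3).
Let $Z$ be a cluster disjoint from $Q$.
If $Z$ meets the inside of one of the solitary cells above, then it is contained there and is dominated by $10^8$ vertices.
So assume that it does not.
A stack vertex has at most one earlier neighbor of its own color, so coloring the stacks never merges two clusters.
Hence either all vertices of $Z$ have the same fresh root, or $Z_H=Z \cap V(H)$ is a cluster of $H-Q$ that contains the roots of all stack vertices of $Z$.
In the first situation we are done by Lemma~\ref{lem:stack}(iii).
Consider the second.

If $Z_H$ lies within a member of $\mathcal R$, put $Y=Z_H$ and $Z_F=\emptyset$.
Otherwise, let $Z_F$ be the cluster of $F$ contained in $Z_H$, and let $Y$ be the set of vertices of $Z_H$ that are neither light nor inert.
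Inert vertices have no neighbors in members of $\mathcal R$.
So in the latter case each light vertex of $Z_H$ has a neighbor in $Z_F \setminus I$.
Similarly, each square of $\mathcal R$ that meets $Z_H$ has a neighbor in $Z_F \setminus I$, and this neighbor has degree at most $4$ in $H$.
In both cases $Y \cup Q$ dominates $Z_H$, and
\[
|Y| \leq N+4 \cdot 4N = 17N.
\]
We now dominate the stack vertices of $Z$.

Let $C$ be a square of Case~1 whose stack meets $Z$.
All vertices of $C-Q$ are thin.
By Lemma~\ref{lem:stack}(ii), the absorber of $C$ lies in $Z_F$, and each vertex of $Z$ in the stack has a neighbor in $V(C) \setminus Z_F$.
If $C-Q$ is contained in $Z_F$, then this neighbor is in $Q$.
Otherwise, $C$ contains an edge of $H-Q$ from a thin vertex of $Z_F$ to a vertex outside $Z_F$.
There are at most $4N$ such edges.
Indeed, thin vertices have degree $2$ in $H-Q$, so there are at most two such edges if $Z_F \subseteq I$.
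If $Z_F \not\subseteq I$, then at most $2N$ of them start in $Z_F \setminus I$.
Each component of $H[Z_F \cap I]$ is then a path that is left by exactly two edges of $H-Q$, and at least one of these leads to a thin vertex of $Z_F \setminus I$.
So there are at most $2N$ components, and each accounts for at most one further edge.
Each edge lies on at most two squares.
Thus all vertices of $Z$ in the stacks of Case~1 are dominated by $Q$ and the vertices of at most $8N$ squares.

Let $C$ be a square of Case~2 whose stack meets $Z$.
By Lemma~\ref{lem:stack}(ii), the owner of its request lies in $Z_H$, and hence in $Y$.
The vertices of $Z$ in this stack are dominated by the four vertices of $C$.

Let $C=abcd$ be a square of Case~3.
Any middles of $C$ that lie in $Z$ are adjacent to $a$, and if there are such middles, then $a \in Y \cup Q$.
By Lemma~\ref{lem:stack}(i), the stacks of the inner children do not meet $Z$.
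Suppose that the stack of an extreme child meets $Z$, say the child containing $b$.
By Lemma~\ref{lem:stack}(ii) for this child, the intersection is dominated by four vertices, and the absorber of the child lies in $Z$.
If $b$ owns the request $\set{a,b}$, then this absorber is $b$, so $b \in Y$.
If $a$ owns it, then this absorber is a middle that joins $a$, so $a \in Y$.
Otherwise, the request is one of the at most four without an owner.

Adding up and using \eqref{eq:load}, we find that $Z$ is dominated by at most
\[
17N+4+4 \cdot 8N+4\bigl(7(17N+g+4)+4\bigr) = 525N+28g+132 \leq 10^8(g+1)
\]
vertices.
\end{proof}

\section{Lister's strategy}\label{sec:lister}

For the lower bounds Lister does not need to adapt to Painter's moves, and he can play according to fixed lists.
Both constructions use a standard gadget.
A \emph{$t$-bundle} on two non-adjacent vertices $u$ and $v$ is a set of $t$ new vertices, each adjacent to exactly $u$ and $v$.
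Adding a bundle creates no triangle.
If each vertex of the bundle receives the color of $u$ or the color of $v$, then the whole bundle lies in the clusters of $u$ and $v$.

For large genus we attach bundles to expanders.
The next lemma is a routine application of random graphs.

\begin{lemma}\label{lem:expander}
There is a constant $D$ such that, for every sufficiently large $n$, some triangle-free graph $A$ on $n$ vertices has maximum degree at most $D$ and the following property.
For every non-empty $W \subseteq V(A)$, a largest component of $A[W]$ contains all but at most $n/8$ vertices of $W$.
\end{lemma}

We postpone its proof until after the constructions.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
For (a), let $t=\lfloor \Delta/2 \rfloor-1$ and take a path $x_1 \ldots x_\Delta$.
For each $i<\Delta$, add a vertex $z_i$, a $t$-bundle on $x_i$ and $z_i$, and a $t$-bundle on $z_i$ and $x_{i+1}$.
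This graph is planar and triangle-free, and its maximum degree is $2t+2 \leq \Delta$.
Consider a 2-coloring.
If the two ends of some bundle have different colors, then one of them lies in a cluster with at least $1+t/2>\Delta/4$ vertices.
Otherwise, the whole path is monochromatic.

For (b), let $\Delta_0=2D+8$, $t=\lfloor(\Delta-D)/4\rfloor$ and $n=\lfloor g/(2D+2)\rfloor$.
If $n$ is too small for Lemma~\ref{lem:expander}, then $g$ is bounded by a constant, and (a) suffices.
Otherwise, take the graph $A$ from the lemma and a disjoint copy $A'$, and let $v'$ be the copy of a vertex $v$.
Give the list $\set{1,2}$ to all vertices of $A$, and the list $\set{3,4}$ to all vertices of $A'$.
For each $v \in V(A)$, $i \in \set{1,2}$ and $j \in \set{3,4}$, add a $t$-bundle on $v$ and $v'$ whose vertices have the list $\set{i,j}$.

The resulting graph is triangle-free and has maximum degree at most $D+4t \leq \Delta$.
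The graph formed by $A$, $A'$ and the edges $vv'$ has at most $(D+1)n$ edges.
With one handle for each edge, it embeds in a surface of Euler genus at most $2(D+1)n \leq g$.
The bundles can be drawn in place of the edges $vv'$.

Consider a coloring from the lists.
For each color used on $A \cup A'$, take a largest monochromatic component of that color in $A \cup A'$.
By Lemma~\ref{lem:expander}, these at most four components contain both $v$ and $v'$ for at least $n/2$ vertices $v$.
For each such $v$, one of the bundles has as its list the colors of $v$ and $v'$, so it lies in their clusters.
Hence some cluster has at least $tn/8$ vertices.
This is at least $\kappa(g+1)\Delta$ for an absolute constant $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expander}]
Let $s=3000$ and $D=200s$, and consider the random graph on $n$ vertices with edge probability $s/n$.
The probability that some two disjoint sets of size at least $n/48$ have no edge between them is at most $3^n\exp(-sn/48^2)$, which tends to $0$.
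Call a vertex \emph{bad} if it lies in a triangle or has degree greater than $D$.
The expected number of bad vertices is at most $s^3/2+sn/D$.
So for large $n$, with probability at least $1/2$, there are at most $n/48$ of them.

Fix a graph with both properties, and obtain $A$ by deleting all edges at bad vertices.
Then $A$ is triangle-free and has maximum degree at most $D$, and any two disjoint sets of size at least $n/24$ are joined by an edge.

If a component of $A[W]$ has at least $n/24$ vertices, then fewer than $n/24$ vertices of $W$ lie outside it.
If all components are smaller and $|W|>n/8$, then some union of components has between $n/24$ and $n/12$ vertices.
More than $n/24$ vertices of $W$ lie outside this union, and none of them has a neighbor in it, which is impossible.
\end{proof}

\end{document}
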